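\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Dunkl systems and free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper \cite{FV} conjectures that the hyperplane arrangement of a $\vee$-system is free. We take up this question for Dunkl systems with positive weights, which include the Euclidean $\vee$-systems and all restrictions of complex reflection arrangements. In dimension three we prove freeness outside an explicitly described exceptional class. The proof uses no classification and no bound on the number of lines or on the ratios of the weights. We deduce a criterion for hereditary freeness in every dimension. We know no exceptional system, but we do not prove that there is none, so the question is not settled in full.
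\end{abstract}

\maketitle

\subsection*{\bf 1. Dunkl systems.}
An arrangement of linear hyperplanes is called {\em free} if the polynomial vector fields tangent to it form a free module. The degrees of a homogeneous basis are then its {\em exponents} \cite{OT}. The mirrors of a finite reflection group form a free arrangement. Moreover, it is {\em hereditarily free}: its restriction to any intersection of mirrors is free too. This was checked case by case by P. Orlik and H. Terao \cite{OT2} and by T. Hoge and G. R\"ohrle \cite{HR}. For Weyl groups, J. M. Douglass \cite{Do} gave a uniform proof by Lie theory.

All these restrictions carry the following structure, introduced by W. Couwenberg, G. Heckman and E. Looijenga \cite{CHL}. Let $\A$ be a finite set of hyperplanes with zero intersection in a Hermitian space. Give each $H\in\A$ a weight $w_H>0$, and let $\rho_H$ be $w_H$ times the orthogonal projector onto the normal line $H^{\perp}$. For a {\em flat} $X$, that is, an intersection of hyperplanes from $\A$, put $\rho_X=\sum_{H\supset X}\rho_H$. These data form a {\em Dunkl system} if
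\begin{equation}\label{dunkl}
[\rho_H,\rho_X]=0\quad\text{for every flat $X\subset H$ of codimension two.}
\end{equation}
Equivalently, the connections $d-\kappa\sum\rho_H\,d\log\alpha_H$ are flat for all $\kappa$, where $\alpha_H$ is an equation of $H$. By summation, (\ref{dunkl}) then holds for flats $X\subset H$ of any codimension.

The system is {\em irreducible} if its normal lines cannot be divided into two non-empty mutually orthogonal sets. In this case $\sum\rho_H$ is a scalar, since every normal line lies in one of its eigenspaces, and we normalize the scalar to be $1$. The same weighted arrangements appear as singular loci of polyhedral K\"ahler metrics on projective spaces \cite{P1,BP1,BP2}.

Dunkl systems defined over the real numbers are the Euclidean $\vee$-systems of A. Veselov \cite{V}. M. Feigin and A. Veselov \cite{FV} conjectured that the arrangement of any $\vee$-system is hereditarily free. They proved this for the known examples, and proved freeness for {\em harmonic} systems, which by definition have enough polynomial flat sections. We are concerned with the Hermitian form of their question.

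\medskip

{\bf Conjecture.} {\em The arrangement of a Dunkl system is hereditarily free.}

\medskip

Recent progress concerns the real case and goes through classification. Irreducible Euclidean $\vee$-systems in dimension three with at most $27$ vectors are listed in \cite{BPV}. Irreducible systems in this dimension have finitely many arrangements \cite{BV}, with at most $186$ lines each \cite{P2}. Our goal is to derive freeness directly from (\ref{dunkl}), for complex arrangements of any size.

\medskip

\subsection*{\bf 2. Heavy and light lines.}
Until Section $9$, $\A$ is an irreducible Dunkl system in dimension three, regarded as a set of $N$ lines in $\PP^2$. Denote by $m_p$ the number of lines through an intersection point $p$, and by $n_H$ the number of intersection points on $H$. A point is {\em double} if $m_p=2$ and {\em multiple} if $m_p\geq 3$. For a multiple point put $w_p=\frac12\sum_{H\ni p}w_H$. We write $t^{\pm}=\max(\pm t,0)$.

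We will see that $w_H<1$ and $\sum w_H=3$. Hence the concave function
\[ \pi(\kappa)=\kappa-1-\sum_{H}(\kappa w_H-1)^{+} \]
is positive on a bounded interval $(1,\kappa_*)$ and vanishes at its ends. Put $x_H=\kappa_*w_H$. Call a line {\em heavy} if $x_H\geq 1$, and {\em light} otherwise. Call an intersection point {\em light} if no heavy line passes through it. The system is {\em resonant} if
\begin{equation}\label{res}
(\kappa_*w_p-1)^{+}=\sum_{H\ni p}(\kappa_*w_H-1)^{+}\quad\text{for every multiple point $p$.}
\end{equation}

Let $x$ be the vector $(x_H)$ indexed by the light lines. Introduce a symmetric matrix $q$ with the same index set. The entry $q_{HH}$ is one less than the number of light multiple points on $H$, and for $H\neq H'$
\[ q_{HH'}=\left\{\begin{array}{rl}
1&\text{if $H\cap H'$ is a light double point,}\\
0&\text{if $H\cap H'$ is a light multiple point,}\\
-1&\text{if $H\cap H'$ lies on a heavy line.}\end{array}\right. \]
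Our main result is the following theorem.

\medskip

{\bf Theorem 1.} {\em The arrangement $\A$ is free in each of the following cases:

(i) the system is not resonant;

(ii) it is resonant, and either $q$ is not positive semi-definite or $qx=0$;

(iii) it is resonant, the light lines meet each other only at light points, and they form an irreducible three-dimensional Dunkl system which has a double point and itself falls under (i), (ii) or (iii).

In these cases, if $\A$ has a double point, then its exponents are $1$, $n_H-1$, $N-n_H$, where $H$ is any line of least weight.}

\medskip

We call a system {\em exceptional} if it falls under none of the three cases.

For example, the $15$ mirrors of the icosahedron have $w_H=1/5$ and $\kappa_*=7$. At a triple point the two sides of (\ref{res}) are $11/10$ and $6/5$, so this is case (i). On the other hand, take the six lines $z_i=z_j$, $0\leq i<j\leq 3$, with the Lauricella weights $c_i+c_j$, where $c_i>0$ and $\sum c_i=1$. If $c_0>1/2$, then $\kappa_*=1/c_0$, the system is resonant, and $q=0$.

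Restrictions and localizations of Dunkl systems are again Dunkl systems (see Section $9$). A {\em minor} is the result of a sequence of these operations.

\medskip

{\bf Theorem 2.} {\em Suppose that every irreducible three-dimensional minor of a Dunkl system, of any dimension, has a double point and is not exceptional. Then the arrangement of the system is hereditarily free.}

\medskip

The plan for the proof of Theorem $1$ is to attach to each $\kappa\in[1,\kappa_*]$ a modification of the logarithmic tangent bundle, and to stop at the first $\kappa$ where a suitable line subsheaf has degree zero. The Chern numbers of the modification are computed in Section $5$. In Section $6$ we show that such a subsheaf exists unless the system is resonant, and that it is a subbundle. In Section $7$ we deduce that it splits the sheaf of logarithmic vector fields. Resonant systems are studied in Section $8$, and Theorem $2$ is proved in Section $9$.

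The Chern number identity is a form of the Hirzebruch--H\"ofer proportionality \cite{BHH}; see also \cite{L,P1}. Varying $\kappa$ until the complex hyperbolic structure degenerates is an idea of \cite{CHL}, where the critical value is related to the exponents in the case of reflection groups. The joint use of Theorems B and C below goes back to the proofs of the Bogomolov--Miyaoka inequalities \cite{Bo,Mi}.

\medskip

\subsection*{\bf 3. The weights and the vector fields.}
Let $\mu_H$ be the number of multiple points on $H$. Write $H'\sim H$ if $H\cap H'$ is a double point. Sums involving $w_p$ run over multiple points.

\medskip

{\bf Proposition 1.} {\em We have $\sum w_H=3$ and $\mu_H\geq1$, and $0<w_H<w_p<1$ for every multiple point $p\in H$. For every line $H$,}
\begin{align}
(1-\mu_H)\,w_H+\sum_{p\in H}w_p&=1,\label{I}\\
(\mu_H-1)\,w_H+\sum_{H'\sim H}w_{H'}&=1.\label{II}
\end{align}

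{\em Proof.} The first equality is the trace of $\sum\rho_H=1$. By (\ref{dunkl}), the two normal lines at a double point are orthogonal. Thus $\mu_H=0$ would contradict irreducibility. At a multiple point, $\rho_p$ has at least three eigenlines in the plane $p^{\perp}$, so it acts there as the scalar $w_p$. We have $w_p>w_H$, since at most one normal line in this plane is orthogonal to $H^{\perp}$. Also $w_p\leq1$, and equality would make all the remaining normal lines orthogonal to $p^{\perp}$.

Applying $\sum\rho_{H'}=1$ to a normal vector of $H$, we get $w_H+\sum_{p\in H}(w_p-w_H)=1$, which is (\ref{I}). Grouping the lines by their intersection with $H$, we find $3=w_H+\sum_{p\in H}(2w_p-w_H)+\sum_{H'\sim H}w_{H'}$. Subtracting twice (\ref{I}) gives (\ref{II}). $\square$

\medskip

In particular, the lines through any point of the plane have total weight less than $2$.

Let $\T$ be the sheaf of vector fields on $\PP^2$ tangent to all lines of $\A$. It is a vector bundle of rank two with $c_1=3-N$. The arrangement is free with exponents $1,d,d'$ exactly when $\T\simeq\O(1-d)\oplus\O(1-d')$.

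By a {\em field of degree $d$} we mean a section $\theta$ of $\T(d-1)$ with at most isolated zeros. Let $J$ be the set of lines of $\A$ on which the image of $\theta$ in $T_{\PP^2}(d-1)$ vanishes identically, and put
\[ f_{\theta}(\kappa)=\kappa-d+\sum_{H\in J}(1-\kappa w_H)^{+}. \]

{\bf Proposition 2.} {\em $f_{\theta}(1)<0$ for every field $\theta$.}

\medskip

{\em Proof.} We have $f_\theta(1)=1-(d-|J|)-\sum_{J}w_H$. Dividing $\theta$ by the equations of the lines in $J$, we get a non-zero section of $T_{\PP^2}(d-|J|-1)$ tangent to the other lines. Hence $d\geq|J|$.

If $d=|J|$, this section is tangent only to the lines through one point. Then $\sum_Jw_H>1$, and the claim follows. If $d>|J|$, the claim can fail only when $d=1$ and $J=\emptyset$. In that case the forms $\alpha_H$ are eigenvectors of a non-scalar operator, so all lines but one are concurrent. This contradicts $\sum w_H=3$. $\square$

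\medskip

The next two statements are proved in Sections $5$--$7$.

\medskip

{\bf Proposition 3.} {\em If $f_{\theta}(\kappa_*)<0$ for all fields $\theta$, then the system is resonant and $q$ is positive semi-definite.}

\medskip

{\bf Proposition 4.} {\em If $f_{\theta}(\kappa_*)\geq0$ for some field $\theta$, then $\A$ is free. If moreover $\A$ has a double point, its exponents are as in Theorem $1$.}

\medskip

The proofs use only the properties of the weights listed in Proposition $1$. This allows us to assume in them that {\em the weights are rational}. Indeed, consider the numbers $x_H$ for all $H\in\A$, so that $\kappa_*=\frac13\sum x_H$. Proposition $1$, the conditions $\kappa_*>1$ and $\pi(\kappa_*)=0$, and the hypotheses and conclusions above depend only on the signs ($+$, $0$ or $-$) of finitely many affine functions of these numbers with rational coefficients. (Fields of large degree do not matter, as $f_\theta<0$ for them.) None of the signs changes if we move to a nearby rational point of the smallest rational affine subspace containing $(x_H)_{H\in\A}$.

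\medskip

\subsection*{\bf 4. Four known theorems.}
We state here the general results to be used.

\medskip

{\bf Theorem A} (see Theorem 1-1-1 in \cite{KMM}). {\em Let $\sum C$ be a simple normal crossing divisor on a smooth projective surface $Z$, and let $e\geq1$. There is a finite Galois covering $\phi:\tilde Z\to Z$, with $\tilde Z$ smooth, such that every divisor $\phi^*C$ is divisible by $e$.}

\medskip

{\bf Theorem B} (see \cite{Bo}). {\em A bundle of rank two with $c_1^2>4c_2$ on a smooth projective surface has a unique saturated line subsheaf whose class $F$ is such that $2F-c_1$ has positive square and positive intersection with every non-zero nef class.}

\medskip

{\bf Theorem C} (Bogomolov--Sommese, see Corollary 6.9 in \cite{EV}). {\em If $\Delta$ is a simple normal crossing divisor on a smooth projective surface $Z$, then no line subsheaf of $\Omega^1_Z(\log\Delta)$ is big.}

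\medskip

For an arrangement in any dimension, put $b_2(\A)=\sum_X(m_X-1)$, where $X$ runs over the flats of codimension two and $m_X$ hyperplanes contain $X$. Let $\A^H$ be the restriction of $\A$ to $H$.

\medskip

{\bf Theorem D} (see \cite{Ab}). {\em For every $H\in\A$,
\begin{equation}\label{abe}
b_2(\A)-b_2(\A^H)-|\A^H|\,(|\A|-|\A^H|)\geq0.
\end{equation}
If equality holds and $\A^H$ is free, then $\A$ is free.}

\medskip

For any arrangement of $N$ lines put
\[ \delta(\A)=4\sum_p(m_p-1)-(N-1)(N+3),\qquad 4\chi_{\A}(t)=\delta(\A)+(N-1-2t)^2, \]
where $p$ runs over all intersection points. Then $\chi_\A$ is the reduced characteristic polynomial, and $\delta(\A)=4c_2(\T)-c_1(\T)^2$ (see \cite{MS}). The left side of (\ref{abe}) equals $\chi_\A(n_H-1)$. Thus $\chi_\A(n_H-1)\geq0$, with equality exactly when $\A$ is free with exponents $1$, $n_H-1$, $N-n_H$.

\medskip

\subsection*{\bf 5. The Chern numbers.}
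Let $Z$ be the blow-up of $\PP^2$ at the multiple points, and let $l$ be their number. Denote by $h$ the pull-back of the class of a line, and by $E_p$ the exceptional curves. In divisors on $Z$, the letter $H$ stands for the strict transform, so that $H^2=1-\mu_H$. The curves $H$ and $E_p$ are the components $C$ of a simple normal crossing divisor $\Delta$. Put $T=T_Z(-\log\Delta)$. For every $C$, the kernel of $T|_C\to T_Z|_C$ is a trivial line subbundle $N_C$. If $\xi=0$ is a local equation of $C$, it is spanned by $\xi\partial_\xi$.

Choose rational numbers $b_C\geq0$ with $b_H<1$ for all lines, and write $b_p$ for $b_{E_p}$. Take a covering from Theorem A on which all $b_CC$ become integral divisors. Near any point of $Z$ choose a frame of $T$ containing, for each component $C$ through this point, a vector $e_C$ which spans $N_C$ along $C$. For $C=E_p$ we require $e_C$ to be tangent to the pencil of lines through $p$. Replacing each $e_C$ by $\xi^{-b_C}e_C$, we get a frame of a Galois-equivariant bundle $T_b\supset\phi^*T$ on $\tilde Z$. It does not depend on the choices, since $b_H<1$.

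The quotient $T_b/\phi^*T$ is a direct sum of invertible sheaves on the divisors $b_C\phi^*C$. As $N_C$ is trivial, they have the same Chern characters as $\O(b_C\phi^*C)/\O$. Also $T_Z/T=\oplus\,\O_C(C)$ and $2\ch_2(T_Z)=3-3l$. We omit $\phi^*$ from now on and divide intersection numbers on $\tilde Z$ by $\deg\phi$. Then
\begin{equation}\label{chern}
\begin{aligned}
c_1(T_b)&=3h-\sum H-2\sum E_p+\sum b_CC,\\
2\ch_2(T_b)&=3-3l+\sum(b_C^2-1)\,C^2.
\end{aligned}
\end{equation}

Let us write a field $\theta$ in these frames. Take a point of a line $H=\{\xi=0\}$ which is not a multiple point. If it is a double point, let $H'=\{\eta=0\}$ be the second line. Then $\theta=g\,\xi\partial_\xi+g'\eta\partial_\eta$ has in $T_b$ the components
\begin{equation}\label{loc2}
(\xi^{b_H}g,\ \eta^{b_{H'}}g').
\end{equation}
If no other line passes through the point, the same holds with $\partial_\eta$ in place of $\eta\partial_\eta$ and with $b_{H'}=0$. Therefore the order of $\theta$ along $H$ is $j_H=b_H$ for $H\in J$, and $j_H=0$ otherwise.

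At a multiple point $p$ with $m_p=m$, take affine coordinates $u,v$ centered at $p$, and let $Q(u,v)$ be the product of the equations of the $m$ lines. The fields $R=u\partial_u+v\partial_v$ and $S=Q_v\partial_u-Q_u\partial_v$ form a frame of $\T$, so $\theta=gR+g'S$. Put $u=\eta$, $v=\xi\eta$. By a linear change of $u,v$, any given point of $E_p$ can be placed at $\xi=\eta=0$. We have
\[ R=\eta\partial_\eta,\qquad S=\eta^{m-2}\,(-mQ(1,\xi)\partial_\xi+\nu(\xi)R) \]
with a polynomial $\nu$. Starting from the frame $R$, $-mQ(1,\xi)\partial_\xi$ of $T$, we find that the components of $\theta$ in $T_b$ are
\begin{equation}\label{locm}
\left(\eta^{b_p}(g+\nu\eta^{m-2}g'),\ \ \xi^{b_H}\eta^{m-2}g'\right).
\end{equation}
Here $H=\{\xi=0\}$, and we put $b_H=j_H=0$ if this line is not in $\A$. The order of $\theta$ along $E_p$ is therefore
\begin{equation}\label{jp}
j_p=\min\,(b_p+\ord_pg,\ \ m-2+\ord_pg').
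\end{equation}

Thus $\theta$ spans a saturated line subsheaf of $T_b$ of the class
\[ F_b=(1-d)h+\sum j_HH+\sum j_pE_p . \]
The length $z$ of the scheme where it fails to be a subbundle, divided by $\deg\phi$, equals $c_2(T_b)-c_1(T_b)F_b+F_b^2$. Note also that $F_b-F_0\leq\sum b_CC$, where $F_0$ corresponds to $b=0$.

Now let $\kappa\geq1$ be rational. Put $a_H=1-\kappa w_H$, $a_p=1-\kappa w_p$, and
\[ b_H=a_H^{+},\qquad b_p=a_p^{-}, \]
\[ P=(\kappa-1)h-\sum a_H^{-}H-\sum a_p^{-}E_p,\qquad G=(\kappa-1)h+\sum a_pE_p . \]
Let $\varepsilon\geq0$ be the sum of $a_H^{-}a_{H'}^{-}$ over all double points $H\cap H'$. Using (\ref{I}) and $a_p<a_H$ for $p\in H$, we find
\begin{equation}\label{P}
\begin{gathered}
P\cdot h=\pi(\kappa),\qquad P\cdot E_p=a_p^{-}-\sum_{H\ni p}a_H^{-},\\
P\cdot H=-\sum_{H'\sim H}a_{H'}^{-}\quad\text{if}\ a_H\leq0 .
\end{gathered}
\end{equation}
In particular, resonance means that $P\equiv0$ at $\kappa=\kappa_*$, where $\equiv$ denotes numerical equivalence.

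\medskip

{\bf Proposition 5.} {\em For this choice of $b$, the twist of $T_b$ by $G$ has $c_1=-P$ and $c_2=P^2-\varepsilon$.}

\medskip

{\em Proof.} By (\ref{chern}),
\[ c_1(T_b)+2G+P=\kappa\left(3h-\sum w_HH-2\sum w_pE_p\right)\equiv0 . \]
Hence $2\ch_2$ of the twist equals $2\ch_2(T_b)-2PG-2G^2$, and the second claim reads
\[ 2\ch_2(T_b)+(G-P)^2-3G^2=2\varepsilon . \]
We have $G-P=\sum a_H^{-}H+\sum a_p^{+}E_p$, and $a_H^{-}a_p^{+}=0$ for $p\in H$. So the left side is
\[ 2\varepsilon+3-3(\kappa-1)^2+\sum(a_H^2-1)(1-\mu_H)+2\sum(a_p^2-1). \]
The terms after $2\varepsilon$ add up to
\[ \kappa^2\Big(\sum(1-\mu_H)w_H^2+2\sum w_p^2-3\Big)-2\kappa\Big(\sum(1-\mu_H)w_H+2\sum w_p-3\Big). \]
The first bracket vanishes by (\ref{I}), multiplied by $w_H$ and summed over $H$. The second vanishes because $2\sum w_p=\sum\mu_Hw_H$. $\square$

\medskip

{\bf Corollary.} {\em For a field $\theta$ put $F=F_b+G$. Then $F\cdot h=f_\theta(\kappa)$, and}
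\begin{equation}\label{key}
z+\varepsilon=P^2+PF+F^2=\tfrac14(2P+F)^2+\tfrac34F^2 .
\end{equation}

\medskip

\subsection*{\bf 6. The critical value.}
We begin with the case where all the functions $f_\theta$ are negative at $\kappa_*$.

\medskip

{\em Proof of Proposition $3$.} For any admissible $b$ put $D(b)=4c_2(T_b)-c_1(T_b)^2$. If $D(b)<0$, the subsheaf from Theorem B is Galois-invariant by uniqueness. It is therefore spanned by a field $\theta$, and
\begin{equation}\label{unst}
2\Big(1-d+\sum_{H\in J}b_H\Big)>3-N+\sum_Hb_H .
\end{equation}
Let $b^*$ be the choice corresponding to $\kappa=\kappa_*$. At $b=b^*$, the left side of (\ref{unst}) minus the right side equals $2f_\theta(\kappa_*)$, by Proposition $5$. These numbers are negative. They are bounded away from zero, since $d$ is an integer and there are finitely many sets $J$. Hence $D(b)\geq0$ for all admissible $b$ near $b^*$.

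On the other hand, $D(b^*)=3P^2-4\varepsilon$ and $P\cdot h=0$. The intersection form is negative definite on $h^{\perp}$. So $P\equiv0$, the system is resonant, and $D(b^*)=0$.

We may vary in both directions the numbers $b_H$ for light lines, and the numbers $b_p$ for multiple points on heavy lines. The quadratic part of $D$ in these variables must be non-negative. By (\ref{chern}), it is $(\sum y_CC)^2-2\sum y_C^2C^2$. Given numbers $y_H$ for the light lines, put $\sigma_p=\sum_{H\ni p}y_H$, and take $y_{E_p}=-\sigma_p$ at the multiple points on heavy lines. The quadratic part becomes
\[ \Big(\sum y_H\Big)^2-\sum_{p\ \text{light}}\sigma_p^2-2\sum_{p\ \text{not light}}\sigma_p^2+2\sum(\mu_H-1)y_H^2, \]
where $p$ runs over multiple points. Comparing coefficients, we see that this is $y^tqy$. $\square$

\medskip

Suppose now that $f_\theta(\kappa_*)\geq0$ for some $\theta$. By Proposition $2$, the function $f_\theta$ has a smallest zero $\kappa$ in $(1,\kappa_*]$. It is rational. We fix $\theta$ and this $\kappa$.

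\medskip

{\bf Proposition 6.} {\em We have $z=\varepsilon=0$ and $F\equiv0$, and $P$ is nef.}

\medskip

{\em Proof.} Put $L=2P+F$. The annihilator of $\theta$ in $\Omega^1_Z(\log\Delta)$ is a line subsheaf of the class
\[ F_0-c_1(T)\equiv L+(G-P)+\Big(\sum b_CC-(F_b-F_0)\Big). \]
Both brackets are effective. By Theorem C, $L$ is not big.

We have $L\cdot h=2\pi(\kappa)\geq0$. If this number is positive, then $L^2\leq0$, since a class of positive square and positive degree is big. If it is zero, then $L^2\leq0$ because $L\in h^{\perp}$. Likewise $F\in h^{\perp}$. Now (\ref{key}) forces $z=\varepsilon=0$, $F\equiv0$ and $L^2=0$.

It remains to show that $L\equiv2P$ is nef. If $L\cdot h=0$, then $L\equiv0$. If $L\cdot h>0$ and $L\cdot C<0$ for a curve $C$, then $L-tC$ has positive square and positive degree for small $t>0$. This would make $L$ big. $\square$

\medskip

\subsection*{\bf 7. The zeros of the field.}
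The equality $z=0$ says that the components of $\theta$ in $T_b$, divided by the powers $j_C$ of the local equations of the curves $C$, have no common zero. We translate this back to the plane.

For $H\in\A$, let $\T_H\simeq\O_H(2-n_H)$ be the sheaf of vector fields on $H$ vanishing at the intersection points. The restriction $\T|_H\to\T_H$ is onto, as the local radial fields show. Its kernel therefore has degree $1-N+n_H$.

\medskip

{\bf Proposition 7.} {\em The section $\theta$ of $\T(d-1)$ has no zeros. If $H\notin J$ and $a_H>0$, then its image in $\T_H(d-1)$ has no zeros either.}

\medskip

{\em Proof.} Off the lines, the claim is immediate from $z=0$.

At a point described by (\ref{loc2}), one of the two components is $\xi^{j_H}\eta^{j_{H'}}$ times a unit. Suppose it is the first one. Then the orders of $g$ along the two axes are $j_H-b_H$ and $j_{H'}$. They are integers in $(-1,1)$, so $g$ is a unit and $j_H=b_H$. Similarly, if it is the second one, then $g'$ is a unit. For $H\notin J$ with $a_H>0$ we have $j_H\neq b_H$. So the second case occurs, as required.

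Let $p$ be a multiple point. The equality $F\cdot E_p=0$ gives $j_p=\sum_{H\ni p}j_H-a_p$. There are two possibilities in (\ref{jp}).

First, let $j_p=m-2+\ord_pg'$. Using $\sum_{H\ni p}a_H=m-2+2a_p$ and (\ref{P}), we find
\[ \ord_pg'=a_p^{+}-P\cdot E_p-\sum_{H\ni p,\ H\notin J}a_H^{+}. \]
Since $P$ is nef and $a_p<1$, the right side is less than $1$. So $g'(p)\neq0$. Moreover, no line $H\notin J$ with $a_H>0$ passes through $p$. For such a line $a_H>a_p^{+}$, and the right side would be negative.

Next, let $j_p=b_p+\ord_pg<m-2+\ord_pg'$. Divide (\ref{locm}) by $\xi^{j_H}\eta^{j_p}$ and restrict to $E_p$. The second component becomes zero. The first becomes $\xi^{-j_H}g_0(1,\xi)$, where $g_0$ is the lowest homogeneous part of $g$. Hence $g_0(1,\xi)$ has order exactly $j_H<1$ at $\xi=0$, and so does not vanish there. This holds at every point of $E_p$, so $g_0$ is a non-zero constant. Thus $g(p)\neq0$, and $\theta$ generates $\T_H$ at $p$ for all $H\ni p$. $\square$

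\medskip

{\em Proof of Proposition $4$.} By Proposition $7$, $\T$ is an extension of two line bundles on $\PP^2$. It therefore splits, and $\A$ is free with exponents $1$, $d$, $N-1-d$.

Suppose that there is a double point, and let $H$ have least weight. From $\varepsilon=0$ we get $a_H\geq0$. If $H\in J$, then $\theta$ trivializes the kernel of $\T|_H\to\T_H$ twisted by $d-1$, so $d=N-n_H$. If $H\notin J$ and $a_H>0$, then $\theta$ trivializes $\T_H(d-1)$, so $d=n_H-1$.

Finally, let $a_H=0$. Then $a_{H'}\leq0$ for all lines, and $f_\theta(\kappa)=0$ means $d=\kappa$. Since $P\cdot H\geq0$, formula (\ref{P}) shows that $w_{H'}=1/\kappa$ for all $H'\sim H$. Now (\ref{II}) gives $n_H-1=\kappa=d$. $\square$

\medskip

Propositions $3$ and $4$ prove Theorem $1$ in case (i), and in case (ii) when $q$ is not positive semi-definite.

\medskip

\subsection*{\bf 8. Resonant systems.}
We return to the original weights. Assume that the system is resonant, and put $\kappa=\kappa_*$. Let $\A'$ be the arrangement of the $N'$ heavy lines, and $\B$ that of the $M$ light lines. For any line $H$, let $n'_H$ be the number of points where it meets heavy lines other than itself. For a light line, let $c_H=n_H-n'_H$ be the number of its light points, and put $r_H=N'+1-2n'_H$.

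\medskip

{\bf Proposition 8.} {\em We have $(qx)_H=r_H$ and $x^tqx=\delta(\A')$. For every light line $H$,}
\begin{equation}\label{count}
\begin{aligned}
4\chi_\A(n_H-1)={}&\delta(\A')-2\sum_{H'\in\B}r_{H'}+4\sum_{p\ \text{light}}(m_p-1)\\
&-M^2+(M-2c_H+r_H)^2 .
\end{aligned}
\end{equation}

{\em Proof.} Let $m'_p$ be the number of heavy lines through $p$, and let $x_p$ be the sum of $x_H$ over the light lines through $p$. From $\pi(\kappa)=0$ we get
\[ \sum_{\A'}x_H=N'+\kappa-1,\qquad \sum_{\B}x_H=2\kappa-N'+1 . \]
At a multiple point on a heavy line, (\ref{res}) can be rewritten as $\kappa w_p=m'_p-1+x_p$. It also shows that $m'_p\geq2$ there, because $w_p>w_H$. By (\ref{P}), two heavy lines meeting at a double point both have $x_H=1$.

Let $H$ be light. Multiplying (\ref{I}) by $2\kappa$ gives
\[ 2\kappa=2x_H+\sum_{p\ \text{light}}(x_p-2x_H)+2\sum_{p\ \text{not light}}(m'_p-1+x_p-x_H), \]
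where $p$ runs over the multiple points of $H$. Also $2\kappa-N'+1=x_H+\sum(x_p-x_H)$, with the sum over all intersection points of $H$. The difference of these equalities is $N'-1=2(N'-n'_H)-(qx)_H$. This is the first claim.

For a heavy line, (\ref{II}) says that $\kappa-(n'_H-1)x_H$ is the sum of $x_{H'}$ over the light lines $H'\sim H$. At each intersection point of $\A'$, the sum of $x_H$ over the heavy lines is $2(m'_p-1)+x_p$. Summing the former equalities over $\A'$, and the latter over its intersection points, we obtain
\[ \sum_{\B}n'_Hx_H=N'\kappa+(N'+\kappa-1)-2b_2(\A'). \]
Hence $\sum_\B r_Hx_H=4b_2(\A')-(N'-1)(N'+3)=\delta(\A')$.

Formula (\ref{count}) follows from the definition of $\chi_\A$ and the two counts
\begin{gather*}
b_2(\A)=b_2(\A')+\sum_\B n'_H+\sum_{p\ \text{light}}(m_p-1),\\
N+1-2n_H=M-2c_H+r_H .\qquad\square
\end{gather*}

We can now finish the proof of Theorem $1$.

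\medskip

{\em The case $M=0$.} Here $\delta(\A)=0$, so $N$ is odd and $\kappa=(N-1)/2$ is an integer. The bundle $\T(\kappa-1)$ has $c_1=c_2=0$ and Euler characteristic $2$. By Serre duality it has a non-zero section. Removing the divisorial part of its zeros, we get a field of degree $d\leq\kappa$. So Proposition $4$ applies.

\medskip

{\em The case $M>0$, $q\geq0$, $qx=0$.} Now $r_H=0$ for all light lines, and $\delta(\A')=0$. Let $\T'$ be the bundle of vector fields tangent to $\A'$, and put ${\mathcal N}=\T'((N'-3)/2)$. Then $c_1({\mathcal N})=c_2({\mathcal N})=0$.

For a light line $H$, the sections of $\T'|_H$ tangent to $H$ form a line subbundle. At a point of a heavy line it is generated by the radial field centered at this point. So its degree is $2-n'_H$, and it defines a subbundle $\ell_H\subset{\mathcal N}|_H$ of degree zero. Thus ${\mathcal N}|_H$ is trivial. It follows that ${\mathcal N}(-1)$ has no non-zero sections. As above, ${\mathcal N}$ has one. It does not vanish on a curve, and so has no zeros since $c_2=0$. Hence ${\mathcal N}$ is trivial, and each $\ell_H$ is a constant line in $\CC^2$.

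Divide $\B$ into classes $\B_1,\dots,\B_k$ according to the value of $\ell_H$. Two light lines meeting on a heavy line share the radial field there, so they belong to one class. Two lines meeting at a light point have different tangent directions, so they belong to different classes.

Let $x^i$ be the part of $x$ supported on $\B_i$. The number $(x^i)^tqx=0$ is the sum of $(x^i)^tqx^i\geq0$ and of a positive term for each light double point on a line of $\B_i$. Hence there are no light double points. For $H\in\B_i$, the equation $(qx)_H=0$ now reads $c_Hx_H=\sum_{\B_i}x_{H'}$, and so
\[ \sum_{H\in\B_i}\frac{1}{c_H}=1 . \]
In particular there are light points, and $k>1$. The lines of another class $\B_j$ meet $H$ at distinct light points. So $c_H\geq|\B_j|$, and therefore $|\B_i|\geq|\B_j|$. By symmetry all classes have the same size $s$, and $c_H=s$. Thus there are $s^2$ light points, each of multiplicity $k$. By (\ref{count}),
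\[ 4\chi_\A(n_H-1)=4s^2(k-1)-k^2s^2+(ks-2s)^2=0 \]
for every light line. Theorem D completes the proof in case (ii).

\medskip

{\em The case (iii).} We use induction on the number of lines. The weights $x_H$ on $\B$ are a positive multiple $\sigma$ of its normalized weights. Relation (\ref{II}) for $\B$ says that $(qx)_H=\sigma$. By Proposition $8$, $\sigma=r_H$ is an integer and $\delta(\A')=3\sigma^2$. The same relation gives $\sigma\leq c_H-1$, since all light weights are less than $1$. Formula (\ref{count}) turns into
\[ \chi_\A(n_H-1)=\chi_\B(c_H-1)-(\sigma-1)(c_H-1-\sigma). \]
For a line of least weight, $\chi_\B(c_H-1)=0$ by the induction hypothesis. Hence $\chi_\A(n_H-1)\leq0$, and Theorem D applies again. This completes the proof of Theorem $1$. $\square$

\medskip

{\em Remark.} Suppose that (i) and (ii) fail, and that the light lines meet only at light points. Then they satisfy (\ref{dunkl}). They are not concurrent, since $q\geq0$ and $q\neq0$, and each contains a light multiple point, since $q_{HH}\geq0$. So they automatically form an irreducible three-dimensional Dunkl system. Passing repeatedly to the light lines, we see that an exceptional system contains a resonant one with $q\geq0$ and $qx\neq0$, in which either two light lines meet on a heavy line or the light lines have no double point.

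\medskip

\subsection*{\bf 9. Higher dimensions.}
Let $\A$ be a Dunkl system of any dimension. The {\em localization} $\A_X$ at a flat $X$ consists of the hyperplanes containing $X$, with the same weights. It is a Dunkl system in $X^{\perp}$.

The restriction $\A^H$ is also a Dunkl system \cite{CHL}. Indeed, for $Y\in\A^H$ the operator $\rho_Y$ commutes with $\rho_H$. Its restriction to $H$ is a positive multiple of the projector onto $Y^{\perp}\cap H$. For a flat $X\subset H$, the sum of these restrictions over $Y\supset X$ is $\rho_X|_H$, and it commutes with each of them.

\medskip

{\em Proof of Theorem $2$.} The hypothesis passes to restrictions, so it suffices to show that $\A$ is free. We use induction on the dimension; in dimension at most two every arrangement is free. Let $H$ be a hyperplane of least weight. By induction, $\A^H$ is free.

Let $X\subset H$ be a flat of codimension three, and let $n_X$ be the number of $Y\in\A^H$ containing it. Then $\chi_{\A_X}(n_X-1)=0$. If $\A_X$ is irreducible, this follows from Theorem $1$, as $H$ has least weight in $\A_X$. Otherwise $\A_X$ consists of $m\geq2$ concurrent lines and one more line. Its exponents are then $1,1,m-1$, and $n_X$ is $2$ or $m$.

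Explicitly, this equality reads
\[ \sum_{Y\supset X,\ Y\not\subset H}(m_Y-1)=(n_X-1)\Big(1+\sum_{X\subset Y\subset H}(m_Y-2)\Big), \]
where $Y$ runs over flats of codimension two. Let us sum it over $X$, writing $N=|\A|$ and $n=|\A^H|$. The left side gives $b_2(\A)-(N-1)$. On the right side, we use $\sum_{X\subset Y}(n_X-1)=n-1$ for each $Y\in\A^H$, and $\sum_{Y\subset H}(m_Y-2)=N-1-n$. The result is $b_2(\A^H)+(n-1)(N-1-n)$. Thus equality holds in (\ref{abe}), and $\A$ is free by Theorem D. $\square$

\medskip

\subsection*{\bf 10. Open questions.}

(a) Do exceptional systems exist? A negative answer would prove the Conjecture in dimension three. Our method stops at them because $P$ becomes numerically trivial before any line subsheaf reaches degree zero.

(b) By the Sylvester--Gallai theorem, real arrangements of non-concurrent lines have double points. So Theorem $2$ reduces the conjecture of \cite{FV} for Euclidean $\vee$-systems of all dimensions to question (a) for real systems. By \cite{P2}, this concerns only arrangements of at most $186$ lines.

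(c) Theorem $1$ applies to systems without double points as well. For them, however, the exponents need not be $1$, $n_H-1$, $N-n_H$ for any line $H$; the mirrors of $G(m,m,3)$ with $m\geq4$ are an example. Removing the hypothesis on double points from Theorem $2$ will therefore require a different induction.

(d) The conjecture of \cite{FV} also allows $\vee$-systems with complex weights. The inequalities $0<w_H<w_p<1$ may then fail, and we have not treated this case.

\end{document}
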